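\documentclass{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\no}{\noindent}
\def\sem{\setminus}
\def\lin{\overline}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Reversibility of the Image of SLE$(\kappa;\kappa-4)$\\ and a M\"obius Invariant Gasket for $4/3<\kappa<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\kappa\in(4/3,2)$, chordal SLE$(\kappa;\kappa-4)$ has a force less than $-2$, and its trace is not reversible as a curve. We show that the image of the trace is nevertheless reversible. We then obtain a random gasket in the half-plane, with holes bounded by SLE$(\kappa)$-type curves, whose distribution is invariant under all M\"obius transformations of the half-plane.
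\end{abstract}

\section{Introduction}

Let $W_0(z)=1/\lin z$. A random curve in $\HH$ from $0$ to $\infty$ is called reversible if its image under $W_0$, run backward, has the distribution of the original curve up to a time-change. Building on \cite{Z1}, Zhan \cite{Z2} and Dub\'edat \cite{Dub} proved this for the chordal SLE$(\kappa;\rho)$ trace started from $(0;0^+)$ when $\kappa<4$ and $\rho\ge\kappa/2-2$. Miller and Sheffield \cite{IG2} extended the result to forces greater than $-2$ on both sides, which settled the conjecture of \cite{Z2}. They treated $\kappa>4$ in \cite{IG3,IG4}. Reversals with more force points were identified by Zhan \cite{Z4} and Yu \cite{Yu}.

These results all stop at $\rho=-2$. The process can still be defined for $-2-\kappa/2<\rho<-2$ by taking a principal value in the driving equation \cite{She}. For $\kappa<2$ this whole range belongs to the light cone phase of \cite{LC}. There the trace is continuous but not reversible, and its image is a fractal set with a dense family of holes. Our first theorem shows that on one line in this phase the symmetry returns once the order of the points is forgotten.

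\begin{Theorem}\label{main1}
Let $\kappa\in(4/3,2)$, and let $\beta$ be a chordal SLE$(\kappa;\kappa-4)$ trace started from $(0;0^+)$. Then $\beta([0,\infty))\cap\HH$ has the same distribution as its image under $W_0$.
\end{Theorem}

A central application of reversibility is that the conformal loop ensembles, which are constructed from a root, do not depend on that root \cite{She,IG3} (see \cite{ShW} for the simple ones). The holes of their gaskets are bounded by SLE$(\kappa)$-type curves with $\kappa\in(2,4]$. Our main theorem gives a root-independent gasket for each $\kappa\in(4/3,2)$, that is, for each central charge in $(-7,-2)$. We write SLE$(\kappa;\rho_-|\rho_+)$ for the process with forces $\rho_-$ and $\rho_+$ immediately to the left and right of its initial point.

\begin{Theorem}\label{main2}
Let $\kappa\in(4/3,2)$. There is a random relatively closed set $\Gamma\subset\HH$ with the following properties.
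\begin{enumerate}
\item[(i)] Its distribution is invariant under every conformal or conjugate conformal map of $\HH$ onto $\HH$.
\item[(ii)] For any distinct $u,v\in\R\cup\{\infty\}$, it can be coupled with an SLE$(\kappa;\kappa-2|-\kappa)$ trace $\xi$ from $u$ to $v$ such that $\xi\cap\HH\subset\Gamma$ and the following holds. Given $\xi$, the part of $\Gamma$ in the domain to the left of $\xi$ is the image of an SLE$(\kappa;\kappa-4)$ trace in that domain from $u$ to $v$, with force point on the side of $\xi$.
\item[(iii)] Almost surely $\Gamma$ has Hausdorff dimension $\frac{(4-\kappa)(4+3\kappa)}{8\kappa}\in(\frac54,2)$, and for each $\varepsilon>0$ only finitely many components of $\HH\sem\Gamma$ have spherical diameter greater than $\varepsilon$.
\end{enumerate}
Property (ii) determines the distribution of $\Gamma$.
\end{Theorem}

We will see that every hole of $\Gamma$ is a hole of one of the traces in (ii). So it is bounded by two SLE$(\kappa)$-type arcs \cite[Section 3]{LC}. Property (ii) takes the place of the restriction axiom of \cite{ShW}, which we do not claim for $\Gamma$.

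There is a combinatorial reason to look at $\rho=\kappa-4$. Kavvadias and Miller \cite{KM}, following \cite{KMSW}, relate this process to bipolar-oriented planar maps with large faces. The number of bipolar orientations of a graph, with poles at the ends of an edge, does not depend on the edge \cite{GZ,FOR}. So the map should forget its root when the orientation is erased. This is only a motivation, and our proofs take place in the continuum.

The image of $\beta$ is generated by the flow lines of a Gaussian free field with two angles $\pm\alpha$. When $\rho=\kappa-4$, the boundary values on the outer side of such a line do not reveal the direction of the line. As a result, cutting along these lines never produces a domain with more than three marked points. The main difficulty is to obtain the same decomposition in the backward direction. For this we study the set of points from which a given boundary arc can be reached. We show that its boundary has the distribution of a forward cut, and that the part of the set beyond that boundary has a mirror symmetry. The idea of comparing the past and the future of a boundary point and then iterating comes from \cite{IG3}, which treats two angles that differ by $\pi$.

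Both theorems are proved in the last section. We use the theory of \cite{IG1} throughout. We do not decide whether the image is reversible for other $\rho<-2$.

\section{Preliminary}

Fix $\kappa\in(4/3,2)$, and let
$$\lambda=\frac\pi{\sqrt\kappa},\qquad \chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2,\qquad b=\frac{\kappa\lambda}2,\qquad \alpha=\pi\,\frac{2-\kappa}{4-\kappa}.$$
Then
\begin{equation}\label{const}
\alpha\chi=\lambda-b,\qquad \pi\chi=2\lambda-b.
\end{equation}
Note that $-\kappa$ and $3\kappa/2-4$ both lie in $(-2,\kappa/2-2)$.

By a field we mean a Gaussian free field $h$ in $\HH$ with piecewise constant boundary values. It is carried to other domains by the rule $h\mapsto h\circ\psi-\chi\arg\psi'$. The counterclockwise jump of the boundary values at a point is the same in all charts in which that point is finite. The jumps at all points, including $\infty$, add up to $-2\pi\chi$.

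Fix an angle $\phi$ and an initial point $w\in\R$. A boundary interval has {\it weight} $\rho$ if it lies to the left of $w$ and $h+\phi\chi=-\lambda(1+\rho)$ on it, or it lies to the right of $w$ and $h+\phi\chi=\lambda(1+\rho)$ on it. The following facts are from \cite[Theorems 1.1--1.3, 1.5 and Sections 3--7]{IG1} and \cite[Theorems 1.7, 1.11]{IG4}.

\begin{Proposition}\label{IG}
(i) The flow line of angle $\phi$ from $w$ is a simple curve determined by $h$. It is the SLE$(\kappa;\vec\rho)$ trace whose partial sums of forces are the weights, stopped when it hits an interval of weight $\le-2$. Almost surely it has the following properties. It avoids intervals of weight $\ge\kappa/2-2$. If all weights exceed $\kappa/2-4$, it misses any given point of $\R\sem\{w\}$. If an interval adjacent to $w$ has weight in $(-2,\kappa/2-2)$, it bounces on that interval at points accumulating at $w$. If an unbounded interval has weight $<\kappa/2-2$, it cannot tend to $\infty$ without hitting that interval.

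(ii) Draw finitely many flow lines one after another, each up to a stopping time. Suppose each starts at a point determined by the earlier lines, either on the boundary or on an earlier line whose angle differs from its own by less than $\pi$. Given these lines, the restrictions of $h$ to the complementary components are independent fields. After a line of angle $\phi$ is mapped out by its Loewner map, the values on its left and right sides are $-\lambda-\phi\chi$ and $\lambda-\phi\chi$. Inside a component, flow lines of $h$ are flow lines of the restricted field.

(iii) Lines with equal angles merge when they meet. A line that lies to the left of a line of smaller angle stays to its left. If it lies to the right and the angles differ by less than $\pi$, it crosses when they meet, and never crosses back.

(iv) A line stopped on leaving a neighborhood of its initial point is determined by the field in that neighborhood. If the boundary values of two fields agree near a point, their restrictions to a small neighborhood of that point have equivalent distributions.
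\end{Proposition}

The {\it mirror} $h(z)\mapsto -h(-\lin z)$ reflects the flow lines and changes the signs of their angles.

Let $\eta$ be a simple curve from $u$ to $v$ in the closure of a Jordan domain $D$, and let $y\in\partial D\sem\eta$. Let $\Omega$ be the component of $D\sem\eta$ adjacent to $y$. Let $\psi$ map $\Omega$ conformally onto $D$, fix $y$, and send the first and last points of $\eta$ on $\partial\Omega$ to $u$ and $v$. Define $d_D(\eta,y)=\psi'(y)$, computed in a chart in which $D=\HH$ and $y\in\R$. This is a conformal invariant. We omit the subscript when $D=\HH$.

Part (i) of the next proposition is \cite[Theorem 1.1]{IG2}. Part (ii) is a special case of the main theorem of \cite{Yu}; see also \cite{ASY}.

\begin{Proposition}\label{rev}
Let $\rho_-,\rho_+,\rho_++\rho_1>-2$.

(i) The reversal of an SLE$(\kappa;\rho_-|\rho_+)$ trace is an SLE$(\kappa;\rho_+|\rho_-)$ trace.

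(ii) Consider an SLE$(\kappa;\rho_-|\rho_+,\rho_1)$ trace in $D$, where the extra force $\rho_1$ is at a point $y$ on the right. Its reversal has the distribution of SLE$(\kappa;\rho_++\rho_1,-\rho_1|\rho_-)$, with the force $-\rho_1$ at $y$, weighted by a constant multiple of $d_D(\cdot,y)^{\rho_1(4-\kappa)/(2\kappa)}$.
\end{Proposition}

The {\it free half-plane} is $\HH$ with boundary value $-b$ on $\R$. The {\it wired half-plane} is $\HH$ with values $-b$ on $\R_-$ and $-\pi\chi$ on $\R_+$. Their {\it free sides} are $\R$ and $\R_-$, respectively. The next result is \cite[Theorems 1.1, 1.2]{LC} and \cite[Theorem 1.2]{Mil} for $\rho=\kappa-4$, after adding $\alpha\chi$ to the field.

\begin{Proposition}\label{cone}
The SLE$(\kappa;\kappa-4)$ trace started from $(0;0^+)$ is continuous and tends to $\infty$, and its image has dimension $(4-\kappa)(4+3\kappa)/(8\kappa)$. It can be coupled with the wired half-plane so that its image is the closure of the union of the following angle-varying flow lines. They start from a countable dense subset of $\R_-$, change angle at finitely many rational times, and use angles $\phi\in[-\alpha,\alpha]$ such that $\phi=\alpha$ or $\phi+\alpha$ is rational.
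\end{Proposition}

\section{Nets and Cuts}\label{nets}

Flow lines of angles $\alpha$ and $-\alpha$ will be called {\it $+$lines} and {\it $-$lines}. A {\it triangle} is a Jordan domain with a field that is equivalent to $\HH$ with boundary values
\begin{equation}\label{tri}
\pi\chi\ \mbox{ on }(-\infty,q),\quad b\ \mbox{ on }(q,0),\quad -b\ \mbox{ on }(0,r),\quad -\pi\chi\ \mbox{ on }(r,\infty).
\end{equation}
The point $0$ is its {\it source}, and $(q,0)$ and $(0,r)$ are its left and right {\it free sides}. We allow two cases. If $q=-\infty$ and $r=\infty$, the triangle is a {\it lens}, and $\infty$ is its {\it sink}. If $q$ and $r$ are finite, the triangle is {\it proper}, and the arc from $r$ to $q$ through $\infty$ is its {\it wired arc}.

In a proper triangle the jumps at $q,0,r$ already add up to $-2\pi\chi$. So $\infty$ is not a marked point, and (\ref{tri}) keeps its form whichever point of the wired arc is sent to $\infty$. This is where the value of $\alpha$ matters. It follows that all proper triangles are conformally equivalent. The mirror takes triangles to triangles.

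For $z$ on the right (resp.\ left) free side, the {\it cut from $z$} is the $+$line (resp.\ $-$line) from $z$. The components of its complement are its {\it pieces}.

\begin{Lemma}\label{pieces}
All pieces of a cut of a triangle are triangles. The piece at the source is proper, and the cut lies in its wired arc. The pieces between the bounces of the cut are lenses. The remaining piece is a lens if the original triangle is a lens, and is proper otherwise.
\end{Lemma}
{\bf Proof.} By symmetry assume $z\in(0,r)$. From (\ref{const}), the weights for the cut are $\kappa-2$ on $(0,z)$, $-\kappa$ on $(z,r)$, $-2$ on $(q,0)$ and $(r,\infty)$, and $\kappa-4$ on $(-\infty,q)$. So the cut avoids $(0,z)$, bounces on $(z,r)$, and ends in the interior of the left side or of the wired arc. Since any point of the wired arc may be sent to $\infty$, we may disregard an endpoint in $(-\infty,q)$.

The value on the right of the cut is $\lambda-\alpha\chi=b$, and the value on its left is $-\lambda-\alpha\chi=-\pi\chi$. So the piece adjacent to $\infty$ has boundary values of the form (\ref{tri}). In every other piece these values give the jumps of (\ref{tri}) at all marked points but one. The last jump is determined by the sum of the jumps. $\Box$

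\vskip 3mm

Let $D$ be a triangle, or the free or wired half-plane. A {\it zigzag} starts as a $\pm$line and changes sign at finitely many rational capacity times. Its last leg is run until it ends. Take all zigzags from a countable dense subset of the free sides. The closure in $D$ of their union is the {\it net} $N(D)$. Let $\mu(D)$ denote its distribution.

A {\it tail} of a line is its part after some positive time. A $\pm$line is {\it attained} if each of its tails is a tail of the last leg of one of these zigzags, with the same sign. Below, initial points may depend on lines drawn earlier, as in Proposition \ref{IG} (ii), and on independent randomness.

\begin{Lemma}\label{attain}
Almost surely, (a) the cut from a given point $w$ of a free side is attained; and (b) if a line is attained and $w$ is a given point of it, possibly its initial point, then the line of the opposite sign from $w$ is attained.
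\end{Lemma}
{\bf Proof.} For the new line, the free side or the old line beyond $w$ has weight $-\kappa$. So the new line bounces on it and forms lenses that accumulate at $w$. Each of these lenses has on its boundary an initial point or a rational turning point of a zigzag. The line from that point with the sign of the new line is a cut of the lens. So it merges with the new line before leaving the lens. $\Box$

\vskip 3mm

Thus the net does not depend on the dense set or on the time parametrization, and $\mu$ is invariant under conformal maps and under the mirror. The proof also applies when the zigzags start from another countable set of boundary points: (b) always holds, and (a) holds on any free side in which the set is dense.

Let $\nu$ assign to each triangle $T$, in a conformally invariant way, a distribution $\nu(T)$ on relatively closed subsets of $T$. Draw the cut from $z$, and add to it independent samples of $\nu(P)$ in all its pieces $P$. Denote the distribution of the union by $\nu_z(T)$. We say that $z$ is {\it good} for $T$ if $\nu_z(T)=\nu(T)$.

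\begin{Lemma}\label{minimal}
Suppose all points of the free sides of all triangles are good. Then a sample of $\nu(T)$ can be coupled so as to contain a sample of $\mu(T)$.
\end{Lemma}
{\bf Proof.} Enumerate the legs of the zigzags of $T$, each continued until it ends, so that every leg comes after the leg from which it starts. Draw them in this order. A new leg crosses each earlier line of the opposite sign at most once, and it adds nothing after meeting an earlier line of its own sign. So its new part consists of finitely many arcs. By Lemma \ref{pieces} and induction, each arc is a cut of one of the current pieces, from a point determined by what has been drawn. Thus $N(T)$ is the closure of a sequence of cuts made by a fixed measurable rule.

Now let $A$ have distribution $\nu(T)$. Since the first point is good, we may couple the first cut with $A$ so that it lies in $A\cup\partial T$, and so that given the cut the sets $A\cap P$ are independent with distributions $\nu(P)$. Repeat this in the piece, and at the point, prescribed by the rule. The resulting sequence of cuts has the same distribution as before, and its closure in $T$ lies in $A$. $\Box$

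\vskip 3mm

We next show that one free side suffices to generate the net of a lens. For $\phi\in[-\alpha,\alpha)$, a {\it $\phi$-lens} has values $b$ on its left side $\R_-$ and $-\lambda-\phi\chi$ on its right side $\R_+$. For $\phi=-\alpha$ this is a lens.

The {\it barrier} $\zeta$ from $z>0$ is the flow line of angle $\pi-\alpha$. Since $(\pi-\alpha)\chi=\lambda$, the two parts of the right side have weights $-1\pm\phi\chi/\lambda\ge\kappa/2-2$, and the left side has weight $-2-\kappa/2$. So $\zeta$ is a crosscut that ends at a point $p$ of the left side. Let $U$ and $V$ be the components of its complement at the source and at the sink. Map $U$ onto $\HH$, sending the source to $0$ and $z$ to $\infty$. The two sides keep their values, and the sum of the jumps shows that the value on $\zeta$ is $2\lambda-2b$. Hence, in $U$ and for lines aimed at $z$,
\begin{equation}\label{bar}
\zeta\mbox{ has weight }3\kappa/2-4\mbox{ for $+$lines, and }\kappa/2-2\mbox{ for $-$lines.}
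\end{equation}
In particular, $-$lines in $U$ do not hit $\zeta$.

\begin{Lemma}\label{oneside}
In a $\phi$-lens, use only the zigzags that start on the left side, stopped when a $-$leg hits the right side. For any given $z$ on the right side, a.s.\ the $+$line from $z$ is attained.
\end{Lemma}
{\bf Proof.} We first show that attained $+$lines come arbitrarily close to $z$. Draw the barrier from $z$, and work in $U_0=U$. The right side has weight in $(\kappa-4,-2]$ for $-$lines and in $(-2,-\kappa]$ for $+$lines.

Draw the $-$line from a point of the left side of $U_0$. It is attained, and by (\ref{bar}) it ends at a point $m$ of the right side before $z$. Then draw a $+$line from a point of it near $m$, until it hits $\zeta$ or the left side. By Proposition \ref{IG} (i), (iv) and scaling at $m$, the probability that this $+$line has touched $(m,z)$ tends to $1$ as its initial point tends to $m$. If it has not, then the component adjacent to $z$ still contains a neighborhood of $m$ on that side, with the same boundary values, and we try again from a closer point. We choose the points so that each trial succeeds with conditional probability at least $1/2$.

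After the first success, let $U_1$ be the component adjacent to $z$. It is bounded by a part of $\zeta$, a part of the right side, and a new left side. The new left side consists of arcs of attained $+$lines and possibly an arc of the old left side. So $U_1$ has the same boundary values as $U_0$, and again has three marked points. Iterate with a conformally invariant rule. We obtain $U_0\supset U_1\supset\cdots$, with steps that are i.i.d.\ up to conformal maps.

Identify $U_0$ with $\HH$ so that $z=\infty$. Let $g_n$ map $U_n$ conformally onto $\HH$ with $g_n(w)-w\to0$ at $\infty$, and let $X_n$ be the length of the image of the left side. Each left side separates the previous one from $\infty$, so $X_{n+1}\ge X_n$. The half-plane capacity of $U_0\sem U_n$ is $\sum_{j<n}X_j^2c_j$, where the $c_j$ are positive and i.i.d. This tends to $\infty$, so the left sides come arbitrarily close to $z$.

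Apply this to a countable dense set of points of the right side. The $+$line from $z$ bounces on the right side and encloses components that accumulate at $z$. Each of them is therefore entered by an attained $+$line. That line merges with the line from $z$ by the time it leaves the component. $\Box$

\vskip 3mm

In the free half-plane, the $+$line $\xi$ from $0$ is an SLE$(\kappa;\kappa-2|-\kappa)$ trace from $0$ to $\infty$. As in Lemma \ref{pieces}, the piece on its left is a wired half-plane, and the pieces on its right are bounded lenses.

\begin{Lemma}\label{half}
(a) The net of the free half-plane is the union of $\xi\cap\HH$ and the nets of the pieces of $\xi$.

(b) The net of the wired half-plane has the distribution of $\beta([0,\infty))\cap\HH$, where $\beta$ is as in Theorem \ref{main1}.
\end{Lemma}
{\bf Proof.} (a) The free sides of the pieces lie on $\R$ or on $\xi$, which is attained. So their nets lie in the whole net by Lemma \ref{attain}. Conversely, a zigzag on the left of $\xi$ follows lines of the left piece until it merges with $\xi$ or crosses $\xi$, and it never returns. Each portion of a zigzag on the right of $\xi$ starts on a free side of a lens and turns finitely often. Lemma \ref{attain} in the pieces gives the other inclusion.

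(b) By Proposition \ref{cone}, we need to show that the angles in $(-\alpha,\alpha)$ add nothing. By (a) it is enough to show this in the free half-plane. There we continue a $-$line along $\R$ after it merges with $\R$. We prove by induction on the legs of an angle-varying line that the $\pm$lines from the initial point of each leg are attained or run along $\R$, and enclose a chain of bounded lenses. This is true for the first leg.

If the leg has angle $\pm\alpha$, the induction step follows from Lemma \ref{attain}. Suppose it has angle $\phi\in(-\alpha,\alpha)$, and continue it to $\infty$. It stays in the chain, and divides the chain into $\phi$-lenses on its left and mirror images of $(-\phi)$-lenses on its right. By Lemma \ref{oneside}, the leg lies in the net. Given the leg, the two enclosing lines a.s.\ miss the next turning point. So Lemma \ref{oneside} also shows that both $\pm$lines from that point are attained. They merge with the two enclosing lines, and hence again enclose a chain of bounded lenses. $\Box$

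\section{Martingales}

Let $L$ be a lens with source $x$ and sink $y$. Write $L^*$ for the lens in the same domain with source $y$ and sink $x$. Fix $z$ on the right side of $L$, and let $\zeta,p,U,V$ be as in the last section. Let $\gamma$ be the $+$line of $h|_U$ from $p$, aimed at $z$. By (\ref{bar}), given $\zeta$,
\begin{equation}\label{gam}
\gamma\mbox{ is an SLE}(\kappa;3\kappa/2-4\,|\,0,-\kappa)\mbox{ trace in $U$ from $p$ to $z$,}
\end{equation}
with the force $-\kappa$ at $x$. In this section we describe the pair $(\zeta,\gamma)$ in the opposite order.

Use the chart in which $z=0$, $y=1$ and $x=\infty$. For $a\in\{\kappa/2,\,2-\kappa\}$ let $c=2a+\kappa-4$. Let $\PP^a$ be the distribution of SLE$(\kappa;a-2|-a,c)$ from $0$, with the force $c$ at $1$, stopped at the time $\tau$ when it hits $(1,\infty)$. By a change of target \cite{SW}, $\PP^{\kappa/2}$ is the distribution of $\zeta$. By the weights in Lemma \ref{pieces}, $\PP^{2-\kappa}$ is the distribution of the cut of $L^*$ from $z$.

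For $p>1$, let $\QQ^a_p$ be the distribution of SLE$(\kappa;a-2|-a,-4)$ from $0$, with the force $-4$ at $p$. Equivalently, this is SLE$(\kappa;a-2,\kappa|-a)$ from $0$ to $p$, with the force $\kappa$ at $\infty$. It meets $(0,\infty)$ only at $p$. Let $s=(\kappa-2)/2$. For both values of $a$ we have
\begin{equation}\label{alg}
\frac{c(c+4-\kappa)}{4\kappa}=\frac{ac}{2\kappa}=s,\qquad \frac{4-2a}\kappa+\frac{(2-a)c}{2\kappa}=1-s,\qquad c<0.
\end{equation}
The method of integrating over the position of a force point in the next proof is that of \cite{Z3}.

\begin{Lemma}\label{hit}
Let $f(p)=p^{2s-1}(p-1)^{-s}$. There are constants $C_a\in(0,\infty)$ such that
$$\PP^a(d\eta)=C_a\int_1^\infty f(p)\,d(\eta,1)^s\,d(\eta,\infty)^{s-1}\,\QQ_p^a(d\eta)\,dp.$$
\end{Lemma}
{\bf Proof.} Let $g_t$ be the Loewner maps, $w_t$ the driving function, and $v^\pm_t$ the force point functions started from $0^\pm$. By \cite{SW}, adding a force $\rho$ at $u>0$ to SLE$(\kappa;a-2|-a)$ corresponds to weighting by the local martingale
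$$M^\rho_t(u)=g_t'(u)^{\frac{\rho(\rho+4-\kappa)}{4\kappa}}(g_t(u)-w_t)^{\frac\rho\kappa}(g_t(u)-v_t^+)^{-\frac{a\rho}{2\kappa}}(g_t(u)-v^-_t)^{\frac{(a-2)\rho}{2\kappa}}.$$
Note that $M_0^\rho(u)=1$. Fix $1<p_1<p_2$, and let
$$\QQ=\int_{p_1}^{p_2}\QQ_p^a\,dp,\qquad R_t=\frac1{M^c_t(1)}\int_{p_1}^{p_2}M^{-4}_t(p)\,dp,\qquad \delta_t=g_t(1)-w_t.$$
Let $\tau_n=n\wedge\inf\{t:\delta_t\le1/n\}$. Then $\tau_n\uparrow\tau$, and $R_{\tau_n}$ is the density of $\QQ$ with respect to $\PP^a$ up to time $\tau_n$.

Consider any simple curve $\eta$ that first meets $(0,\infty)$ at time $\tau$, at a point $p\in(p_1,p_2)$. As $t\uparrow\tau$, a crosscut of vanishing diameter separates $[0,p_1]$ from the tip and from $\infty$. By the Carath\'eodory kernel theorem and Schwarz reflection, the maps $\psi_t=(g_t-v_t^+)/(g_t(1)-v^+_t)$ converge near $(0,p)$ to the conformal map $\psi$ from the component of $\HH\sem\eta$ adjacent to $1$ onto $\HH$ that sends $(0,1,p)$ to $(0,1,\infty)$. Moreover, $\psi_t(\eta(t))\to-\infty$. It follows that
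$$\frac{g_t'(1)}{g_t(1)-v_t^+}\to Y:=\psi'(1)=\frac p{p-1}\,d(\eta,1),\qquad \frac{v_t^+-w_t}{\delta_t}\to1,\qquad \frac{g_t(p_1)-w_t}{\delta_t}\to1.$$
Also $\delta_t\to0$, the difference $g_t(p_2)-w_t$ has a positive limit, and $w_t-v_t^-\to X:=p\,d(\eta,\infty)$.

By (\ref{alg}),
$$M^c_t(1)\sim Y^s\,\delta_t^{c/\kappa}X^{(a-2)c/(2\kappa)}.$$
The exponent of $g_t'$ in $M^{-4}_t$ is $1$. So the substitution $g_t(u)=w_t+\delta_t\sigma$ and dominated convergence give
$$\int_{p_1}^{p_2}M_t^{-4}(u)\,du\sim\delta_t^{c/\kappa}X^{(4-2a)/\kappa}\int_1^\infty \sigma^{-4/\kappa}(\sigma-1)^{2a/\kappa}\,d\sigma.$$
The last integral is finite because $c<0$. Call it $1/C_a$. By (\ref{alg}),
$$R_t\to C_a^{-1}Y^{-s}X^{1-s}\in(0,\infty).$$
This holds on the whole event $\{\eta(\tau)\in(p_1,p_2)\}$, which carries $\QQ$. By the Lebesgue decomposition along the $\tau_n$, the two measures are equivalent on this event, and the limit is the density. Now let $p_1\downarrow1$ and $p_2\uparrow\infty$. $\Box$

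\begin{Lemma}\label{pair}
The reversal of $\gamma$ has the distribution of the cut of $L^*$ from $z$. Let $T$ be the component of $L\sem\gamma$ adjacent to $y$. Given $\gamma$, the distribution of $\zeta$ is that of SLE$(\kappa;3\kappa/2-4|-\kappa/2)$ in $T$ from $z$ to $p$, weighted by a constant multiple of $d_T(\zeta,y)^s$. As a distribution on sets, it is invariant under the conjugate conformal map of $T$ that fixes $y$ and exchanges $z$ and $p$.
\end{Lemma}
{\bf Proof.} Fix $p$. The measures $\QQ^{2-\kappa}_p$ and $\QQ_p^{\kappa/2}$ are the distributions of two flow lines $\eta_1,\eta_2$ of one field, from $0$ to $p$, whose angles differ by $(3\kappa/2-2)\lambda/\chi$. Let $\QQ_p$ be their joint distribution. Let $U$ be the domain on the left of $\eta_2$, and $T$ the domain on the right of $\eta_1$. By Proposition \ref{IG}:
\begin{itemize}
\item given $\eta_2$, the curve $\eta_1$ is an SLE$(\kappa;-\kappa,\kappa\,|\,3\kappa/2-4)$ trace in $U$;
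\item given $\eta_1$, the curve $\eta_2$ is an SLE$(\kappa;3\kappa/2-4\,|-\kappa/2)$ trace in $T$.
\end{itemize}
Define
$$\Pi(d\eta_1,d\eta_2)=\int_1^\infty f(p)\,d(\eta_2,1)^s\,d(\eta_1,\infty)^{s-1}\,\QQ_p(d\eta_1,d\eta_2)\,dp.$$

The chain rule gives $d(\eta_1,\infty)=d(\eta_2,\infty)\,d_U(\eta_1,\infty)$. For $\rho_1=-\kappa$, the exponent in Proposition \ref{rev} (ii) equals $s-1$. So weighting the first conditional distribution by $d_U(\eta_1,\infty)^{s-1}$ gives a finite constant times the distribution of the reversal of (\ref{gam}). By Lemma \ref{hit} with $a=\kappa/2$, the measure $\Pi$ is a finite multiple of the joint distribution of the reversal of $\gamma$ and $\zeta$.

On the other hand, $d(\eta_2,1)=d(\eta_1,1)\,d_T(\eta_2,1)$. The conditional mean of $d_T(\eta_2,1)^s$ given $\eta_1$ is a constant by conformal invariance, and it is finite because $\Pi$ is finite. Lemma \ref{hit} with $a=2-\kappa$ now gives the first two statements. The last statement follows from Proposition \ref{rev} (i), since $d_T(\cdot,y)$ is invariant under the map in question. $\Box$

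\section{The Past of a Boundary Point}

We now decompose the net along $\gamma$. We treat two cases together. In the first, $D=L$ is the lens of the last section. In the second, $D$ is the wired half-plane, $z=0$, and $x=p=\infty$. In that case the flow line $\zeta$ of angle $\pi-\alpha$ from $0$ is an SLE$(\kappa;\kappa/2-2|\kappa/2-2)$ trace, and $U$ and $V$ are the domains on its left and right. Then (\ref{bar}) still holds, and the $+$line $\gamma$ of $h|_U$ from $\infty$ to $0$ is an SLE$(\kappa;3\kappa/2-4|-\kappa)$ trace.

In both cases, the components $B$ of $U\sem\gamma$ on the right of $\gamma$ are lenses. Their right sides lie on the free arc $(x,z)$, and they are directed from $x$ toward $z$. Let $T$ be the component of $D\sem\gamma$ that contains $V$.

The value of $h$ on the right of $\zeta$ is $\lambda-(\pi-\alpha)\chi=0$. Map $V$ onto $\HH$, sending $\zeta$ to $[-1,1]$, and sending $y$ to $\infty$ in the first case. The boundary values of $h|_V$ on the three intervals are then
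\begin{equation}\label{V}
b,\ 0,\ -b\quad\mbox{in the first case};\qquad \pi\chi,\ 0,\ -\pi\chi\quad\mbox{in the second case}.
\end{equation}
Both are invariant under the mirror. For $\pm$lines in $V$, the weights of $\zeta$ are $\kappa/2-2$ and $-\kappa/2$. So these lines do not hit $\zeta$.

Let $E$ be the set of endpoints, other than $p$ and $z$, of the excursions of $\gamma$ from $\zeta$. These are also the endpoints of the excursions of $\zeta$ from $\gamma$. Let $Z$ be the union of the zigzags of $h|_V$ that start from $E$, with either sign, or from a countable dense subset of the free sides of $D$ in $\partial V$.

\begin{Theorem}\label{past}
Almost surely, $N(D)$ contains $\gamma\cap D$, its part in each lens $B$ is $N(B)$, and its part in $T$ is the closure of $Z$ in $T$. Moreover, every line attained in some $B$ is part of a line attained in $D$, and no attained line that meets $T$ ends on the free arc $(x,z)$.
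\end{Theorem}
{\bf Proof.} The right side of $B$ lies on a free side of $D$. By the mirror image of Lemma \ref{oneside}, the $-$lines from given points of the left side of $B$ are attained in $D$. By Lemma \ref{attain}, all legs of all zigzags of $B$ are then parts of attained lines. So $N(B)\subset N(D)$. The left sides of these lenses cover a dense part of $\gamma$, so $\gamma\cap D\subset N(D)$.

Conversely, consider a zigzag of $D$ that starts on $\partial U$. Until it hits $\zeta$, it runs in the lenses or along $\gamma$, and its portions in $B$ lie in $N(B)$ by Lemma \ref{attain}. By (\ref{bar}) it can hit $\zeta$ only with a $+$leg. The hitting point lies in $(\gamma\cap\zeta)\sem\{p,z\}$, and is determined by $\zeta$ and $h|_U$. The leg crosses $\zeta$ there and continues as a $+$line of $h|_V$. A zigzag in $V$ never returns to $\zeta$. This proves that $N(D)\cap B=N(B)$, and it proves the last assertion.

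For the part in $T$ we use the following fact.

\vskip 2mm
\no $(*)$ {\it Let $F\subset\zeta$ be countable, and let $w\in\lin F\sem\{p,z\}$, both determined by $\zeta$ and $h|_U$. Then a.s.\ every tail of the $+$line of $h|_V$ from $w$ is a tail of the $+$line from some point of $F$.}
\vskip 2mm

\no To see this, consider a field in $\HH$ with zero boundary values. Its $+$lines from $0$ and $\pm1$ a.s.\ merge, because the first is an unbounded arc of weight $-2$ for the second. By scaling, the lines from $0$ and $\varepsilon$ merge inside any given neighborhood of $0$ with probability tending to $1$ as $\varepsilon\to0$. Since $h|_V$ is conditionally independent of $h|_U$ given $\zeta$, Proposition \ref{IG} (iv) gives $(*)$.

The curve $\gamma$ traces no arc of $\zeta$. So the set $E'\subset E$ of terminal points of its excursions is dense in $(\gamma\cap\zeta)\sem\{p,z\}$. By $(*)$ with $F=E$ and Lemma \ref{attain} (b), the part in $V$ of every zigzag of $D$ lies in the closure of $Z$.

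For the other inclusion, take $w\in E'$. Choose a point of the excursion ending at $w$ that lies on the left side of a lens $B$. The $-$line from this point is attained, and it forms arbitrarily small lenses with $\gamma$. The $+$line from a point of the right side of such a small lens is attained, and it merges with this excursion. It then follows $\gamma$ to $w$ and crosses into $V$. So the $+$line of $h|_V$ from $w$ is attained. By $(*)$ with $F=E'$, the $+$lines from all points of $E$ are attained. By Lemma \ref{attain}, so are the $-$lines from these points, and all other legs of the zigzags in $Z$. Thus $Z\cap D\subset N(D)$. $\Box$

\section{Reversals}

We define a family $\nu$ as in Section \ref{nets}. For a lens $L$, let $\nu(L^*)=\mu(L)$. For a proper triangle $T$ with source $y$, draw a curve $\zeta$ between the ends of the wired arc, with the distribution in Lemma \ref{pair}. Let $E$ be the set of endpoints of its excursions from the wired arc. In the component $V$ adjacent to $y$, take a field with the first boundary values in (\ref{V}), and form $Z$ as above. Let $\nu(T)$ be the distribution of the closure of $Z$ in $T$.

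This family is conformally invariant. By Lemma \ref{pair} and the symmetry of (\ref{V}), it is also invariant under conjugate conformal maps.

\begin{Lemma}\label{good}
For this family, all points of the free sides of all triangles are good.
\end{Lemma}
{\bf Proof.} By symmetry it is enough to treat one of the two free sides.

{\it Step 1: lenses.} By Lemma \ref{pair}, the reversal of $\gamma$ has the distribution of the cut of $L^*$ from $z$. The pieces of this cut are $T$ and the lenses $B^*$. Given $\zeta$ and $\gamma$, the fields in $V$ and in the lenses $B$ are independent. So by Theorem \ref{past} and Lemma \ref{pair}, given $\gamma$, the parts of $N(L)$ in the pieces are independent, with distributions $\nu(T)$ and $\mu(B)=\nu(B^*)$. This says that $\nu_z(L^*)=\mu(L)=\nu(L^*)$.

{\it Step 2: almost every point of a proper triangle.} Take $L=\HH$, and let $x,z_0,z_1,y$ lie in this order along its right side. Let $\gamma_j$ and $T_j$ be the curve and the triangle associated with $z_j$. Almost surely $z_0$ lies on the right side of one of the lenses $B$ of $\gamma_1$. Construct the curve associated with $z_0$ in $B$, and run it backward from $z_0$. If it ends on $\gamma_1$, continue it backward along $\gamma_1$. Call the result $\gamma_0'$.

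By Lemma \ref{pair} in $L$ and in $B$, the reversal of $\gamma_1$ and the curve $\gamma_0'$ have the joint distribution of the cuts from $z_1$ and $z_0$ of one field in $L^*$. By Step 1 in $L$ and in $B$, given these two curves, the parts of $N(L)$ in the complementary triangles $P$ are independent, with distributions $\nu(P)$.

We claim that $\gamma_0'=\gamma_0$ as sets. By Theorem \ref{past} in $B$ and in $L$, from a dense set of points of $\gamma_0'$ there start $-$lines that are attained in $L$ and end on $(x,z_0)$. By the last assertion of that theorem, applied in $L$ at $z_0$, these lines do not meet $T_0$. So $\gamma_0'$ does not meet $T_0$, and $T_0$ is contained in the component of $L\sem\gamma_0'$ adjacent to $y$. These two domains have the same distribution, so they are a.s.\ equal. This proves the claim.

Now condition on $\gamma_0$. By Step 1, $N(L)\cap T_0$ has distribution $\nu(T_0)$. By Proposition \ref{IG} (ii) for the field in $L^*$, the reversal of $\gamma_1$, until it merges with $\gamma_0$ or ends, is the cut of $T_0$ from $z_1$. So $N(L)\cap T_0$ also has distribution $\nu_{z_1}(T_0)$. Thus each $z_1$ is a.s.\ good for $T_0$. By Fubini's theorem, a.s.\ Lebesgue almost every $z_1$ is good for $T_0$. All proper triangles are conformally equivalent. So in each of them almost every point of the free sides, with respect to harmonic measure, is good.

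{\it Step 3: every point.} Let $T=\HH$ be a proper triangle, and let $z$ lie on a free side. For $z'$ between the source and $z$, draw the cuts from $z$ and $z'$ of one field. Add independent samples of $\nu$ in all complementary triangles, and let $\nu_{z,z'}$ be the distribution of the union.

If the cut from $z$ is drawn first, then the new part of the other cut is a cut of the piece at the source. By Step 2 and Fubini's theorem, almost every $z'$ is a.s.\ good for this piece. For such $z'$ we have $\nu_{z,z'}=\nu_z(T)$.

Now draw the cut from $z'$ first. Let $\varepsilon(z')$ be the probability that $z$ does not lie on a side of one of its lenses. By Step 1, the total variation distance between $\nu_{z,z'}$ and $\nu_{z'}(T)$ is at most $\varepsilon(z')$. By Step 2, $\nu_{z'}(T)=\nu(T)$ for almost every $z'$. By Proposition \ref{IG} (i), (iv) and scaling at $z$, the cut from $z'$ bounces beyond $z$ with probability tending to $1$ as $z'\to z$. So $\varepsilon(z')\to0$, and $\nu_z(T)=\nu(T)$. $\Box$

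\begin{Theorem}\label{lens}
For every lens $L$, we have $\mu(L)=\mu(L^*)$.
\end{Theorem}
{\bf Proof.} By Lemmas \ref{good} and \ref{minimal}, a sample of $\mu(L)=\nu(L^*)$ can be coupled to contain a sample of $\mu(L^*)$. The same holds with $L$ and $L^*$ exchanged. So the two sets meet each rational disc with the same probability, and hence they are a.s.\ equal in the first coupling. $\Box$

\vskip 4mm

\no{\bf Proof of Theorem \ref{main1}.} By Lemma \ref{half} (b), we need to show that the net of the wired half-plane is invariant in distribution under $W_0$. By Theorem \ref{past}, it can be sampled in four steps.
\begin{enumerate}
\item Draw an SLE$(\kappa;\kappa/2-2|\kappa/2-2)$ trace $\zeta$ from $0$ to $\infty$.
\item On its left, draw an SLE$(\kappa;3\kappa/2-4|-\kappa)$ trace $\gamma$ from $\infty$ to $0$.
\item Draw independent nets in the lenses between $\gamma$ and $\R_-$.
\item On the right of $\zeta$, take an independent field with the second boundary values in (\ref{V}), and draw the closure of its zigzags from $E$.
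\end{enumerate}
The net is the union of $\gamma\cap\HH$ and the sets in the last two steps.

The map $W_0$ preserves $\R_-$ and $\R_+$, and exchanges $0$ and $\infty$. By Proposition \ref{rev} (i), it preserves the distribution of the pair of sets $(\zeta,\gamma)$. The set $E$ does not depend on the directions of these curves. The third step does not depend on the directions of the lenses, by Theorem \ref{lens}. The fourth step is unchanged by the mirror, since (\ref{V}) is symmetric and both signs are used at every point of $E$. So the distribution of the net is preserved. $\Box$

\vskip 4mm

\no{\bf Proof of Theorem \ref{main2}.} Let $\Gamma$ be the net of the free half-plane. The boundary value is constant, so the distribution of $\Gamma$ is invariant under translations and dilations.

By Lemma \ref{half} (a), $\Gamma$ consists of an SLE$(\kappa;\kappa-2|-\kappa)$ trace $\xi$ from $0$ to $\infty$, the net of a wired half-plane on its left, and the nets of lenses on its right. These nets are independent given $\xi$. The map $W_0$ preserves the distribution of the set $\xi$, and reverses the direction of each piece. By Theorems \ref{main1} and \ref{lens}, these directions do not affect the distributions of the nets. So $W_0(\Gamma)$ has the same distribution as $\Gamma$.

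Conjugating $W_0$ by translations and dilations gives the reflections in all semicircles centered on $\R$. These generate the group of all conformal and conjugate conformal maps of $\HH$ onto $\HH$. This proves (i). For $(u,v)=(0,\infty)$, property (ii) is Lemma \ref{half}, and the general case follows from (i).

Let $D_n$ be the domain on the left of the $+$line from $n$. The $+$line from $1$ avoids $(-\infty,1)$ and tends to $\infty$, so $D_1$ contains a neighborhood of $0$ in $\HH$. By scaling, $D_n$ contains any given bounded subset of $\HH$ with probability tending to $1$. Thus (ii), with $(u,v)=(n,\infty)$ and $n\to\infty$, determines the distribution of $\Gamma$.

It also follows that $\Gamma$ is a.s.\ the union of the sets $\Gamma\cap D_n$. So its dimension is given by Proposition \ref{cone}. Finally, fix $\varepsilon>0$. All holes of spherical diameter greater than $\varepsilon$ meet a fixed bounded set, so a.s.\ they all lie in one $D_n$. The union of $\partial D_n$ and the trace in $D_n$ is a locally connected continuum in the sphere. Such a continuum has only finitely many complementary components of diameter greater than $\varepsilon$. This proves (iii). $\Box$

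\end{document}
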